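# Uniform Compressed Word and Conjugacy Problems in Graph Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compressed word problem for a group asks whether the word produced by a straight-line program represents the identity. We study it for graph products when the graph and the base groups are part of the input. We show that this uniform problem is polynomial time Turing-reducible to the uniform compressed word problem for the base groups, with no assumption on torsion. In particular, the uniform compressed word problem for right-angled Artin groups is in $\mathsf P$, which answers a question of Lohrey and Schleimer from 2007. The algorithm also outputs a straight-line program for a reduced word.

We prove the same transfer theorem for the compressed simultaneous conjugacy problem with arbitrarily many pairs. As a consequence, the word problems for automorphism groups and outer automorphism groups of right-angled Artin groups can be solved in time polynomial in the word and the graph together.

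**Keywords:** compressed word problem, simultaneous conjugacy, graph products, right-angled Artin groups, traces

## 1 Introduction

The word problem and the conjugacy problem, both posed by Dehn in 1911, are the basic decision problems of group theory. In their *compressed* versions, input words are given by straight-line programs, that is, by grammars producing a single word of possibly exponential length. Such inputs arise whenever automorphisms are composed. This is how Schleimer [23] derived a polynomial time algorithm for the word problem of $\mathrm{Aut}(F_n)$ from Lohrey's algorithm [17] for the compressed word problem in free groups.

Graph products, introduced by Green [7], interpolate between free and direct products. One places a base group at each vertex of a finite graph and lets adjacent groups commute. Infinite cyclic base groups give the right-angled Artin groups (RAAGs), and base groups of order two give the right-angled Coxeter groups.

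For a *fixed* RAAG the compressed word problem is in $\mathsf P$ [19], and for a fixed graph product it reduces to the base groups [8]. These algorithms are not polynomial in the size of the graph. Lohrey and Schleimer [19] asked whether the *uniform* problem, in which the graph belongs to the input, is in $\mathsf P$ for RAAGs. Lohrey, Stober and Weiß [20] recall this question and prove a uniform transfer theorem for a special kind of compressed input, the power words $u_1^{x_1}\cdots u_n^{x_n}$ with binary exponents. Their theorem requires base groups without elements of order two.

We treat arbitrary straight-line programs and arbitrary base groups. Let $\mathcal C$ be a class of finitely generated groups with finite descriptions. Our main results are the following.

- The uniform compressed word problem for graph products of groups from $\mathcal C$ is polynomial time Turing-reducible to the uniform compressed word problem for $\mathcal C$. The reduction computes a straight-line program for a reduced word (Theorem 10).

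- The uniform compressed word problem for RAAGs is $\mathsf P$-complete, and compressed geodesics can be computed in polynomial time (Corollary 11). The same holds for right-angled Coxeter groups.

- The uniform compressed simultaneous conjugacy problem for graph products is polynomial time Turing-reducible to the same problem for $\mathcal C$ (Theorem 17). To our knowledge this is new even for a fixed graph. The results of [8] cover a restricted variant of this problem, and conjugacy of single elements in a fixed RAAG.

- The word problems for the automorphism group and the outer automorphism group of a RAAG are in $\mathsf P$ uniformly in the graph (Corollary 19). The uniform compressed knapsack problem for RAAGs is $\mathsf{NP}$-complete (Corollary 20).

The difficulty in the uniform setting lies in taking prefixes. In a partially commutative monoid, a prefix of a word is a scattered subword. To describe it in a grammar, one erases different sets of letters in different variables. Repeating this operation can call for one copy of a variable for each of exponentially many sets.

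We avoid these copies by keeping the value of every variable *connected* in the dependence graph. If the graph has $\sigma$ vertices, a prefix then splits only those nodes of the derivation tree that lie on at most $\sigma$ paths. All other nodes can be reused unchanged.

**Related work.** Reducing a straight-line program one variable at a time, and comparing traces by their projections to free monoids, follow [17, 19]. Our Lemma 4 extends the description of prefixes of a power of a connected trace in [20] from powers to arbitrary words. Conjugacy of traces was reduced to string matching on projections by Liu, Wrathall and Zeger [16], and a compressed version for fixed RAAGs appears in [8]. The group-theoretic facts in Section 5.1 and the description of centralizers in Lemma 15 are known [1, 2, 7, 25]. We prove them in the algorithmic form that we need.

Kausch [13] placed the uniform uncompressed word problem for RAAGs in $\mathsf C_=\mathsf L$ by means of a linear representation. For compressed input, linearity yields only a randomized algorithm, and the compressed word problem for $\mathrm{SL}_3(\mathbb Z)$ is equivalent to polynomial identity testing [18]. For each fixed hyperbolic group, Holt, Lohrey and Schleimer [9] solve the compressed word and simultaneous conjugacy problems in polynomial time. Our results have no analogue for subgroup membership, which is undecidable already in the RAAG of the pentagon [12].

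## 2 Preliminaries

### 2.1 Words and straight-line programs

For a word $w=a_1\cdots a_N$ and a set $P\subseteq[1,N]$ of positions, $w[P]$ denotes the subsequence of $w$ at these positions. Numbers are written in binary.

A *straight-line program* (SLP) has finitely many variables. Each variable has one right-hand side, which is a word over variables and letters, and no variable depends on itself. Variables and letters are called *symbols*. Expanding all variables assigns a word, the *value*, to every sequence of symbols. An SLP *for* $w$ is a program together with a sequence of symbols whose value is $w$.

The *size* of a program is the total length of its right-hand sides. Letters have *height* $0$, and the height of a variable is one more than the largest height in its right-hand side.

The following tasks can be solved in polynomial time for words given by SLPs, with the alphabet being part of the input; see also [18].

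- **(S1)** Find the letter at a given position, count the letters from a subalphabet in a given interval, and find the $j$-th letter from a subalphabet. Compute an SLP for a given factor, for a given power, or for the result of erasing a subalphabet.
- **(S2)** Decide whether two words are equal [22]. Binary search then yields their longest common prefix.
- **(S3)** Find the first occurrence of one word in another, if there is one [11, 15].

### 2.2 Partially commutative monoids

Let $\mathcal L$ be a set of $\sigma\ge1$ *types*. Let $I$ be a symmetric irreflexive relation on $\mathcal L$, called *independence*, and let $D$ be its complement, called *dependence*. Every type depends on itself. For $S\subseteq\mathcal L$, let $S^\perp$ be the set of types that are independent of all members of $S$. We write $\zeta^\perp$ for $\{\zeta\}^\perp$. A nonempty set of types is *connected* if it induces a connected subgraph of $(\mathcal L,D)$.

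Let $\Gamma$ be the disjoint union of alphabets $\Gamma_\zeta$, $\zeta\in\mathcal L$. The *trace monoid* $M$ is the quotient of $\Gamma^*$ in which letters of independent types commute. Its elements are *traces*. Prefixes and suffixes are taken in $M$, unless the words involved lie in a free submonoid.

We write $|w|_\zeta$ for the number of letters of type $\zeta$ in $w$. The *count vector* is $\mathbf n(w)=(|w|_\zeta)_{\zeta\in\mathcal L}$, and the *support* $\operatorname{supp}(w)$ is the set of types occurring in $w$. A word is *connected* if its support is connected. Two words $x,y$ are *independent* if $\operatorname{supp}(x)\subseteq\operatorname{supp}(y)^\perp$.

The *dependence order* on the positions of a word is generated by the pairs $i<j$ whose types are dependent. The terms *minimal*, *maximal* and *above* refer to this order. An *ideal* is a downward closed set of positions. Equivalently, for every $(\zeta,\xi)\in D$, it contains an initial segment of the positions whose type is $\zeta$ or $\xi$.

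We use the following standard facts [5].

- **(T1)** The factorizations $w=_M xy$ correspond to the ideals $P$ of $w$, with $x=_M w[P]$ and $y$ formed by the remaining positions. The ideal consists of the first $|x|_\zeta$ positions of each type $\zeta$. Hence, for two prefixes $x,x'$ of one trace, $x$ is a prefix of $x'$ if and only if $\mathbf n(x)\le\mathbf n(x')$. The same holds for suffixes.
- **(T2)** (Levi's lemma) If $xy=_Mx'y'$, then there are $p,q,s,t$ with $x=_Mpq$, $y=_Mst$, $x'=_Mps$ and $y'=_Mqt$, where $q$ and $s$ are independent.

For $(\zeta,\xi)\in D$, including $\zeta=\xi$, let $\pi_{\zeta\xi}$ erase all letters whose type is neither $\zeta$ nor $\xi$. This is a homomorphism from $M$ to a free monoid. The next lemma is the prefix form of the usual projection lemma [6].

**Lemma 1.** *A trace $x$ is a prefix of a trace $y$ if and only if $\pi_{\zeta\xi}(x)$ is a prefix of $\pi_{\zeta\xi}(y)$ for all $(\zeta,\xi)\in D$. In particular, traces with the same projections are equal.*

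*Proof.* Necessity is clear. For sufficiency, let $x=ax'$ with $a$ of type $\zeta$. Every $\pi_{\zeta\xi}(y)$ with $(\zeta,\xi)\in D$ begins with $a$. So the first position of type $\zeta$ in $y$ carries $a$ and is minimal, and $y=_May'$ for some $y'$. The hypothesis passes to $x'$ and $y'$, and induction on $|x|$ applies. ∎

### 2.3 Graph products

Given groups $G_\zeta$ for $\zeta\in\mathcal L$, their *graph product* $G$ is their free product modulo the relations that $G_\zeta$ and $G_\xi$ commute for $(\zeta,\xi)\in I$. We take $\Gamma_\zeta=G_\zeta\setminus\{1\}$, so that $M$ maps onto $G$. For letters $a,b$ of the same type, $[ab]$ is their product in the base group. The trace $w^{-1}$ is obtained by reversing $w$ and inverting each letter.

A word is *reduced* if it has no two positions of the same type $\zeta$ such that all types between them lie in $\zeta^\perp$. This is a property of the trace. It depends only on the types of the letters and is inherited by factors. Directly from the definition we have:

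- **(R)** If $x$ and $y$ are reduced, then so is $xy$, unless a maximal position of $x$ and a minimal position of $y$ have the same type.

By Green's normal form theorem [7], every $g\in G$ is represented by exactly one reduced trace. We use this trace to define $|g|$, $|g|_\zeta$, $\operatorname{supp}(g)$ and the prefixes of $g$.

The elements with support in $S$ form a subgroup $G_S$. Erasing the types outside $S$ is a retraction $G\to G_S$. If $S$ has connected components $K_1,\dots,K_r$, then $G_S=G_{K_1}\times\dots\times G_{K_r}$.

### 2.4 Uniform decision problems

Let $\mathcal C$ be a class of groups with finite descriptions, each of which lists a finite symmetric generating set. Let $\operatorname{GP}(\mathcal C)$ be the class of graph products with base groups in $\mathcal C$. Such a group is described by $(\mathcal L,I)$ and the descriptions of its base groups, and it is generated by the union of their generating sets.

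The *uniform compressed word problem* $\operatorname{UCWP}(\mathcal C)$ is:

> **Input:** a group $G\in\mathcal C$ and an SLP for a word $w$ over its generators.
> **Question:** Does $w=1$ hold in $G$?

The *uniform compressed simultaneous conjugacy problem* $\operatorname{UCSCP}(\mathcal C)$ is:

> **Input:** a group $G\in\mathcal C$, and SLPs for words $u_1,v_1,\dots,u_k,v_k$, where $k\ge1$.
> **Question:** Is there $z\in G$ with $u_iz=zv_i$ for all $i$?

The first problem reduces to the second, since only the identity is conjugate to the identity.

## 3 Combinatorics on compressed traces

In this section $(\mathcal L,I)$ and a finite part of $\Gamma$ belong to the input.

### 3.1 Greatest prefixes

We first show how to compute the count vectors of the prefixes that we need.

**Lemma 2.** *Let $w$ be a word and $\mathbf b\in(\mathbb N\cup\{\infty\})^{\mathcal L}$. Among the prefixes $x$ of $w$ with $\mathbf n(x)\le\mathbf b$ there is a greatest one. Its count vector can be computed in polynomial time from $\mathbf b$ and an SLP for $w$.*

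*Proof.* Call a position of type $\zeta$ *excluded* if it is not among the first $b_\zeta$ positions of its type. Let $P$ be the set of positions that are neither excluded nor above an excluded position. This is the largest ideal without excluded positions, so $w[P]$ is the required prefix.

Let $t^0_\zeta$ be the first excluded position of type $\zeta$, or $\infty$ if there is none. Let $t^{k+1}_\zeta$ be the minimum of $t^k_\zeta$ and of all positions of type $\zeta$ that come after some $t^k_\xi$ with $(\zeta,\xi)\in D$. Each round takes polynomial time by (S1). We claim that $t^{\sigma-1}_\zeta$ is the first position of type $\zeta$ outside $P$, or $\infty$ if there is none. These numbers determine $\mathbf n(w[P])$.

By induction, every finite $t^k_\zeta$ lies outside $P$. Conversely, let $i\notin P$. Choose a shortest sequence $j_0<\dots<j_m=i$ in which $j_0$ is excluded and consecutive types are dependent.

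Suppose that $j_a$ and $j_b$ have the same type, where $a<b$. If $a=0$, then $j_b$ is excluded. If $a>0$, then the types of $j_{a-1}$ and $j_b$ are dependent. Either way the sequence can be shortened. So its types are distinct and $m\le\sigma-1$.

Induction on $k$ gives $t^k_\zeta\le j_k$, where $\zeta$ is the type of $j_k$. Taking $k=m$ proves the claim. ∎

**Lemma 3.** *Any two traces $x,y$ have a greatest common prefix $x\sqcap y$. Its count vector can be computed in polynomial time from SLPs for $x$ and $y$.*

*Proof.* Let $\ell_{\zeta\xi}$ be the longest common prefix of the words $\pi_{\zeta\xi}(x)$ and $\pi_{\zeta\xi}(y)$. By (S1) and (S2) we can compute
$$b_\zeta=\min\{\,|\ell_{\zeta\xi}|_\zeta : (\zeta,\xi)\in D\,\}.$$
Let $z$ be a prefix of $x$. Then $\pi_{\zeta\xi}(z)$ is a prefix of $\pi_{\zeta\xi}(y)$ if and only if $|z|_\zeta\le|\ell_{\zeta\xi}|_\zeta$ and $|z|_\xi\le|\ell_{\zeta\xi}|_\xi$. By Lemma 1, $z$ is therefore a prefix of $y$ if and only if $\mathbf n(z)\le\mathbf b$. Now apply Lemma 2. ∎

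### 3.2 Connected programs

It remains to turn a count vector into a program without copying the old variables. Let $P$ be an ideal of a word $w$. A position is *final* if it is the last position of its type in $P$, so there are at most $\sigma$ final positions. An interval of positions is *split* if it meets both $P$ and the complement of $P$.

**Lemma 4.** *Every split interval $J$ for which $w[J]$ is connected contains a final position.*

*Proof.* The supports of $w[J\cap P]$ and $w[J\setminus P]$ are nonempty, and their union is connected. So there are $i\in J\cap P$ and $j\in J\setminus P$ with dependent types. Since $P$ is an ideal, $i<j$.

Let $\zeta$ be the type of $i$. Every position of type $\zeta$ after $j$ is above $j$ and hence outside $P$. So the final position of type $\zeta$ lies in $[i,j]\subseteq J$. ∎

**Definition 5.** An SLP over $\Gamma$ is *connected* if every variable has a connected value and a right-hand side of length at most $2\sigma$. A *bundle* is a possibly empty sequence of symbols of a connected program whose values are pairwise independent.

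Independent words have disjoint supports, so a bundle has at most $\sigma$ symbols.

**Lemma 6** (Cutting). *Suppose we are given a connected program of height at most $H$, a bundle with value $w$, and the count vector of $x$ for a factorization $w=_Mxy$. In polynomial time one can compute sequences of symbols of the same program that represent the traces $x$ and $y$. Their total length is at most $\sigma+2\sigma^2H$.*

*Proof.* Let $P$ be the ideal corresponding to $x$. Start with the bundle. As long as the current sequence contains an occurrence of a variable whose interval in $w$ is split, replace that occurrence by its right-hand side. By (T1), whether an occurrence is split can be read off from $\mathbf n(x)$, the count vector of the occurrence, and the count vector of everything to its left.

By Lemma 4, each replaced occurrence is an ancestor of a final position in the derivation forest. A position has at most $H$ ancestors that are variables. Hence there are at most $\sigma H$ replacements, and each lengthens the sequence by less than $2\sigma$.

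In the end, every symbol lies entirely inside or entirely outside $P$. The two resulting subsequences represent $x$ and $y$. ∎

**Lemma 7** (Packing). *Suppose we are given a connected program of height at most $H$ and a sequence of $L\ge1$ of its symbols. In polynomial time one can extend the program so that the trace of this sequence is represented by a bundle. The extended program is connected, its height is at most $H+\lceil\log_2L\rceil$, and its size has grown by at most $2\sigma L$.*

*Proof.* We first merge two bundles $\alpha$ and $\beta$. Let $K_1,\dots,K_r$ be the connected components of the support of the value of $\alpha\beta$. Every symbol is connected, so its support lies in a single $K_j$. Add a variable $X_j$ whose right-hand side is the subsequence of $\alpha\beta$ formed by the symbols with support in $K_j$.

The value of $X_j$ has support $K_j$, and different components are independent. Therefore $X_1\cdots X_r$ is a bundle representing the same trace as $\alpha\beta$. The new right-hand sides have total length at most $2\sigma$. The new variables are at most one higher than the highest symbol of $\alpha\beta$.

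A single symbol is a bundle. Merge the $L$ given symbols along a balanced binary tree. This takes $L-1$ merges in $\lceil\log_2L\rceil$ levels. ∎

## 4 The compressed word problem in graph products

### 4.1 Multiplying reduced traces

The following description of a product is a form of a known lemma; compare [4, proof of Lemma 22] and [20].

**Lemma 8.** *Let $u,v$ be reduced. Put $p=u^{-1}\sqcap v$, and write $u=_Mu'p^{-1}$ and $v=_Mpv'$. Let $K$ be the set of types $\zeta$ for which $u'$ has a maximal letter $a_\zeta$ and $v'$ has a minimal letter $b_\zeta$ of type $\zeta$. Write*
$$u'=_Mu_0\prod_{\zeta\in K}a_\zeta,\qquad v'=_M\Big(\prod_{\zeta\in K}b_\zeta\Big)v_0 .$$
*Then the reduced trace of $uv$ is $u_0\,c\,v_0$, where $c=\prod_{\zeta\in K}[a_\zeta b_\zeta]$. Moreover, for every type $\zeta$,*
$$|u_0|_\zeta\ge|u|_\zeta-|v|,\qquad |v_0|_\zeta\ge|v|_\zeta-|u|,\qquad |u_0cv_0|_\zeta\le|u|_\zeta+|v|_\zeta. \tag{1}$$

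*Proof.* Distinct maximal positions have independent types, so the products over $K$ do not depend on the order of their factors. If $[a_\zeta b_\zeta]=1$, then $pb_\zeta$ would be a common prefix of $u^{-1}$ and $v$. So $c$ is a word over $\Gamma$, and $u_0cv_0$ represents $uv$.

The words $u_0c$ and $cv_0$ are reduced, because they agree with $u'$ and $v'$ up to replacing letters by letters of the same type. Suppose that $u_0cv_0$ is not reduced. The two offending positions, say of type $\zeta$, must lie in $u_0$ and in $v_0$. Then $K\subseteq\zeta^\perp$, so $\zeta\notin K$. But the two positions are maximal in $u'$ and minimal in $v'$, respectively, so $\zeta\in K$. This is a contradiction.

Finally, $|u|_\zeta-|u_0|_\zeta=|v|_\zeta-|v_0|_\zeta$, and this number is at least $|c|_\zeta$. This gives (1). ∎

### 4.2 Solving the compressed word problem

For use in Section 5 we prove a statement about more general computations. A *calculation* in $G$ is a sequence $g_1,\dots,g_N$ in which each element is

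1. the identity or a generator,
2. the inverse of an earlier element,
3. the product of two earlier elements, or
4. a prefix of an earlier element, specified by its count vector.

Each step may be chosen after the earlier steps have been carried out.

**Proposition 9.** *Let $G\in\operatorname{GP}(\mathcal C)$. With an oracle for $\operatorname{UCWP}(\mathcal C)$, a calculation of length $N$ can be carried out in time polynomial in $N$ and the description of $G$. The reduced traces of all $g_i$ are represented by bundles in one connected program of size $O(\sigma^3N^2\log(2\sigma N))$. Each letter of this program is given by an SLP of size $O(\sigma N)$ over the generators of its base group.*

*Proof.* We maintain a table of letters that is closed under inversion. Each letter is recorded as a generator or as the product of two earlier letters of the same type. The table is thus itself an SLP over the generators. Before entering an element, we use the oracle to compare it with $1$ and with the earlier letters of its type. Hence different entries are different elements of $\Gamma$, and Section 3 applies. Each step will add at most $2\sigma$ letters.

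We also keep the connected program closed under inversion. Together with a variable $X\to Y_1\cdots Y_m$ we add $X^{-1}\to Y_m^{-1}\cdots Y_1^{-1}$, which is connected and has the same height. Steps of kinds 1 and 2 are now immediate.

Let $H$ be the current height of the program. For a step of kind 4, apply Lemma 6 and then Lemma 7. An empty sequence needs no packing.

For a step of kind 3, let $u$ and $v$ be the reduced traces to be multiplied, and use the notation of Lemma 8.

- Compute $\mathbf n(p)$ by Lemma 3.
- Use Lemma 6 to obtain sequences for $u'$ and $v'$. By (S1) we find their maximal and minimal letters, and hence $K$, the $a_\zeta$ and the $b_\zeta$.
- Enter the letters $[a_\zeta b_\zeta]$ in the table.
- The vectors $\mathbf n(u_0)$ and $\mathbf n(v_0)$ are now known. Apply Lemma 6 to the bundles for $u$ and $v$ to obtain sequences for $u_0$ and $v_0$.

This gives a sequence for $u_0cv_0$ of length
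$$L\le 3\sigma+4\sigma^2H, \tag{2}$$
which we pack by Lemma 7. The bound (2) also holds for steps of kind 4. Only packing adds variables to the stored program. The auxiliary programs built in (S1), (S2) and Lemma 3 are discarded after use.

It remains to bound the height and the size. Let $\lambda$ be the least positive integer with $2^\lambda\ge7\sigma^2N\lambda$, so that $\lambda=O(\log(2\sigma N))$. Suppose that $H\le(i-1)\lambda$ before step $i$. Then (2) gives $L\le7\sigma^2N\lambda\le2^\lambda$. By Lemma 7 the height after step $i$ is at most $i\lambda$. Counting inverses, the size grows by at most $4\sigma L\le28\sigma^3N\lambda$.

Summing over the $N$ steps gives the stated size. Every step consists of polynomial time computations on programs of this size. ∎

**Theorem 10.** *With an oracle for $\operatorname{UCWP}(\mathcal C)$, the following can be done in polynomial time: given $G\in\operatorname{GP}(\mathcal C)$ and an SLP for a word $w$, compute an SLP for the reduced trace of $w$, together with SLPs for its letters over the generators of the base groups. In particular, $\operatorname{UCWP}(\operatorname{GP}(\mathcal C))$ is polynomial time Turing-reducible to $\operatorname{UCWP}(\mathcal C)$.*

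*Proof.* Evaluating the variables from the bottom up is a calculation of linear length that uses only steps of kinds 1 and 3. Apply Proposition 9. We have $w=1$ in $G$ if and only if the last bundle is empty. ∎

**Corollary 11.** *The uniform compressed word problems for RAAGs and for right-angled Coxeter groups are $\mathsf P$-complete. In both cases an SLP for a geodesic word representing the input can be computed in polynomial time.*

*Proof.* In $\mathbb Z$ and $\mathbb Z/2\mathbb Z$ an SLP is evaluated by adding binary numbers, so the oracle is not needed. Writing each letter of the reduced trace as a shortest power of its generator gives a geodesic word, and (S1) provides SLPs for these powers.

The compressed word problem for the free group $F_2$ is $\mathsf P$-hard [17]. This group is a RAAG, and it embeds in the free product of three groups of order two. ∎

## 5 Conjugacy problems in graph products

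Throughout this section, "polynomial time" allows the oracle $\operatorname{UCWP}(\mathcal C)$. Our strategy is to confine an unknown conjugator to smaller and smaller subgroups $G_T$. We stop when it lies in a base group or in a coset of a cyclic group.

### 5.1 Restricting the support of a conjugator

Let $S,S'\subseteq\mathcal L$. A reduced trace is *$(S,S')$-trimmed* if no minimal position has its type in $S$ and no maximal position has its type in $S'$.

**Lemma 12.**

1. *Every $g\in G$ can be written as $g=ag_0b$ with $a\in G_S$, $b\in G_{S'}$ and $g_0$ an $(S,S')$-trimmed element. These factors can be found by a constant number of steps of a calculation.*
2. *Let $g,h$ be $(S,S')$-trimmed, $x\in G_S$ and $y\in G_{S'}$. If $xg=hy$, then $g=h$, $x=y$, and $x$ is independent of $g$.*

*Proof.* For part 1, let $a$ be the greatest prefix of $g$ with support in $S$. Let $b$ be the greatest suffix of the remainder with support in $S'$. Lemma 2 gives both count vectors, using the bounds $0$ and $\infty$. Maximality of $a$ and $b$ shows that $g_0$ is trimmed.

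For part 2, the traces $xg$ and $hy$ are reduced by (R), so they are equal in $M$. Levi's lemma gives $x=pq$, $g=st$, $h=ps$ and $y=qt$ with $q,s$ independent. The prefix $p$ of $h$ has support in $S$, so it is empty. Likewise the suffix $t$ of $g$ is empty. ∎

A reduced trace is *cyclically reduced* if it has no minimal position and different maximal position of the same type.

**Lemma 13.** *Given $u\in G$, a constant number of steps of a calculation produce $c\in G_{\operatorname{supp}(u)}$ such that $c^{-1}uc$ is cyclically reduced.*

*Proof.* A factorization $u=_Mpxp^{-1}$ exists if and only if $p$ is a prefix of $u\sqcap u^{-1}$ and $2\mathbf n(p)\le\mathbf n(u)$. Indeed, the first condition makes $p$ a prefix and $p^{-1}$ a suffix of $u$. The second says that they occupy disjoint positions. Lemmata 2 and 3 give the greatest such $p$.

Let $K$ be the set of types $\zeta$ for which $x$ has a minimal letter $a_\zeta$ and a maximal letter $b_\zeta$ of type $\zeta$ at different positions. Write $x=_Max'b$ with $a=\prod_{\zeta\in K}a_\zeta$ and $b=\prod_{\zeta\in K}b_\zeta$. Maximality of $p$ gives $[b_\zeta a_\zeta]\ne1$. Put $c=pa$. Then $c^{-1}uc$ is represented by
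$$y=x'\prod_{\zeta\in K}[b_\zeta a_\zeta],$$
which is reduced because $x'b$ is.

Suppose that $y$ has a minimal position $i$ and a maximal position $j\ne i$, both of type $\zeta$. Then $i$ lies in $x'$. If $\zeta\in K$, then $a_\zeta$ and position $i$ show that $x$ is not reduced. If $\zeta\notin K$, then $j$ lies in $x'$, and its maximality gives $K\subseteq\zeta^\perp$. In that case $i$ is minimal and $j$ is maximal in $x$, so $\zeta\in K$. Both cases are contradictory. ∎

Let $T$ be connected with $|T|\ge2$. Call $u$ *$T$-full* if it is cyclically reduced and has support $T$. No position of such a trace is both minimal and maximal, since its type would then be isolated in $T$. By (R), the trace $uu$ is reduced.

We note a slightly stronger fact. Suppose that $y\in G_T$ has $u$ as a prefix. Every type in $T$ occurs in $u$, so all minimal positions of $y$ lie in this prefix. Hence $uy$ is reduced. The symmetric statement holds for suffixes. In particular, all powers of $u$ are reduced.

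**Lemma 14.** *Let $u,v$ be cyclically reduced with supports $S,S'$. If $uz=zv$, then $S=S'$ and $z\in G_{S\cup S^\perp}$.*

*Proof.* We first show that the support of every conjugate of $u$ contains $S$. Suppose that $u=cxc^{-1}$ and $\zeta\in S\setminus\operatorname{supp}(x)$. Let $K$ be the connected component of $S$ containing $\zeta$. Retracting to $G_K$ gives $u_K=c'x'c'^{-1}$, where $u_K$ is the component of $u$ with support $K$ and $|x'|_\zeta=0$.

If $K=\{\zeta\}$, this forces $u_K=1$, which is false. Otherwise $u_K$ is $K$-full, so $|u_K^m|_\zeta\ge m$ for all $m\ge1$. This contradicts $|c'x'^mc'^{-1}|_\zeta\le2|c'|$.

Now write $z=az_0b$ as in Lemma 12(1). Then
$$(a^{-1}ua)\,z_0=z_0\,(bvb^{-1}).$$
By Lemma 12(2), the two bracketed elements are equal and independent of $z_0$. By the first part, their supports are exactly $S$ and $S'$. So $S=S'$ and $z_0\in G_{S^\perp}$. ∎

### 5.2 Elements of full support

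**Lemma 15.** *Let $u,v$ be $T$-full. One can decide in polynomial time whether $uz=zv$ has a solution $z\in G_T$. If it does, one can compute SLPs for an element $y\in G_T$ and a $T$-full element $r$ such that the solutions in $G_T$ are exactly the elements $r^my$ with $m\in\mathbb Z$.*

*Proof.* Let $Y(u,v)$ be the set of traces $y$ with support in $T$ and $uy=_Myv$. Each of them represents a solution.

*From the group to the monoid.* Let $z\in G_T$ be a solution and $m>|z|$. We claim that the reduced trace $y$ of $u^mz=zv^m$ belongs to $Y(u,v)$.

By (1), the traces $y$ and $u^m$ have a common prefix with at least $m|u|_\zeta-|z|\ge|u|_\zeta$ letters of each type $\zeta\in T$. By (T1), $u$ is a prefix of $y$. Symmetrically, $v$ is a suffix of $y$. So $uy$ and $yv$ are reduced. They are equal in $G$ and hence in $M$.

*The projected equations.* Let $e=\{\zeta,\xi\}$ range over the pairs of distinct dependent types in $T$. Every type in $T$ belongs to such a pair. Put $u_e=\pi_{\zeta\xi}(u)$ and $v_e=\pi_{\zeta\xi}(v)$.

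The word equation $u_ex=xv_e$ requires $|u_e|=|v_e|$. Given this, it holds if and only if $xv_e$ is a prefix of the infinite word $u_eu_eu_e\cdots$. So we reject unless, for every $e$, we have $|u_e|=|v_e|$ and $v_e$ occurs in $u_eu_e$.

Let $s_e$ be the primitive root of $u_e$. Let $t_e$ be the prefix of $u_eu_e$ that precedes the first occurrence of $v_e$. Two occurrences of $v_e$ in the infinite word differ by a period of that word, that is, by a multiple of $|s_e|$. Hence the solutions of the word equation are exactly $s_e^jt_e$ with $j\ge0$. We find $t_e$ by (S3). We also find $s_e$ in this way, since $|s_e|$ is the least positive offset at which $u_e$ occurs in $u_eu_e$.

Consider the following linear system in integer unknowns $n_\zeta$ and $j_e$:
$$n_\zeta=|t_e|_\zeta+j_e\,|s_e|_\zeta\qquad\text{for all } e \text{ and all }\zeta\in e. \tag{3}$$
If $y\in Y(u,v)$, then $\mathbf n(y)$ extends to a solution of (3) with all $j_e\ge0$. By Lemma 1, $y$ is also a prefix of a power of $u$, so it is determined by its count vector.

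Conversely, take a solution with all $j_e\ge0$, and let $m\ge\max_\zeta n_\zeta$. Select the first $n_\zeta$ positions of each type $\zeta$ in $u^m$. For every $e$, the selected positions with type in $e$ form the initial segment $s_e^{j_e}t_e$ of $u_e^m$. So the selected positions form an ideal. By Lemma 1, the corresponding prefix lies in $Y(u,v)$.

Adding $\mathbf n(u)$ to $(n_\zeta)$ and $|u_e|/|s_e|$ to each $j_e$ preserves (3). Thus every integer solution can be shifted to one with all $j_e\ge0$. Integer linear systems can be solved in polynomial time [10]. If (3) is solvable, repeated squaring and one prefix step in Proposition 9 give an SLP for some $y\in Y(u,v)$.

*The centralizer.* Apply the same description to $Y(u,u)$, where every $t_e$ is empty. Since $T$ is connected, (3) forces $(n_\zeta)=q\,\mathbf n(u)$ for a rational number $q$, and then $j_e=q|u_e|/|s_e|$. So the solutions are given by $q\in\frac1d\mathbb Z$, where $d$ is the greatest common divisor of the numbers $|u_e|/|s_e|$.

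Let $r\in Y(u,u)$ be the prefix of $u$ with count vector $\mathbf n(u)/d$. The set $Y(u,u)$ is a monoid whose elements are determined by their count vectors. Therefore $Y(u,u)=\{r^j:j\ge0\}$ and $u=_Mr^d$.

The first part of the proof now shows that the centralizer of $u$ in $G_T$ is $\langle r\rangle$. So the solutions of $uz=zv$ in $G_T$ form the coset $\langle r\rangle y$. Finally, $r$ has support $T$, and $rr$ is a factor of the reduced trace $uu$. Hence $r$ is $T$-full. ∎

The next lemma allows us to determine the exponent $m$ from one further equation.

**Lemma 16.** *Let $r$ be $T$-full, and let $g\in G_T$ not commute with $r$. The function*
$$f_g(m)=|r^{-m}gr^m|\qquad(m\in\mathbb Z)$$
*is convex and satisfies $f_g(m)\ge|m|-2|g|$. It has a least minimizer $\mu(g)$, which can be computed in polynomial time.*

*Proof. Convexity.* Fix $\zeta\in T$ and write
$$G=G_{\mathcal L\setminus\{\zeta\}}*_{G_{\zeta^\perp}}\big(G_{\zeta^\perp}\times G_\zeta\big).$$
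Let $o$ be the vertex of the Bass–Serre tree [24] that corresponds to the first factor. Write a reduced trace as $x=x_0a_1x_1\cdots a_kx_k$, where the $a_i$ are its letters of type $\zeta$. None of $x_1,\dots,x_{k-1}$ lies in $G_{\zeta^\perp}$. Therefore $d(o,xo)=2k=2|x|_\zeta$.

The powers of $r$ are reduced, so the vertices $r^mo$ are equally spaced along a geodesic line. The displacement function of an isometry of a tree is convex along geodesics [3, Proposition II.6.2]. Hence
$$|r^{-m}gr^m|_\zeta=\tfrac12\,d(r^mo,\,gr^mo)$$
is convex in $m$. Summing over $\zeta\in T$ shows that $f_g$ is convex.

*The lower bound.* Since $r^{-1}$ is also $T$-full, we may assume $m\ge0$. Put $h=r^{-m}gr^m$, and suppose that $m\ge2|g|+|h|+1$. Let $t$ be the reduced trace of $gr^m=r^mh$.

By (1) and (T1), we have $t=_M\alpha\,r^{m-|g|}$ for some $\alpha$, and $r^{m-|h|}$ is a prefix of $t$. For each $\zeta\in T$, (1) also gives
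$$|\alpha r|_\zeta\le|g|+(|g|+1)|r|_\zeta\le(m-|h|)\,|r|_\zeta .$$
Since $\alpha r$ is a prefix of $t$, it is a prefix of $r^{m-|h|}$ by (T1). Consequently both $\alpha r$ and $r\alpha$ are prefixes of $r^{m-|h|+1}$. They have the same count vector, so they are equal. But $\alpha=gr^{|g|}$ in $G$, so $g$ commutes with $r$, a contradiction.

*Computation.* As $f_g(0)=|g|$, all minimizers lie in $[-3|g|,3|g|]$. By convexity, $\mu(g)$ is the least $m$ in this interval with $f_g(m+1)\ge f_g(m)$, and this condition is monotone in $m$. Use binary search, evaluating $f_g$ by Theorem 10. ∎

### 5.3 Solving the simultaneous conjugacy problem

**Theorem 17.** *$\operatorname{UCSCP}(\operatorname{GP}(\mathcal C))$ is polynomial time Turing-reducible to $\operatorname{UCSCP}(\mathcal C)$. On an input with $k$ pairs, every oracle query has at most $k$ pairs.*

*Proof.* A *system* consists of a set $T\subseteq\mathcal L$ and pairs $(u_i,v_i)\in G\times G$ for $i\in[1,k]$. A solution is an element $z\in G_T$ with $u_iz=zv_i$ for all $i$. The input is a system with $T=\mathcal L$.

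For $a,a'\in G_T$, the substitution $z=az'a'^{-1}$ replaces every pair $(u_i,v_i)$ by $(a^{-1}u_ia,\,a'^{-1}v_ia')$. It preserves solvability.

We maintain a list of systems, all of which have to be solvable. To each system we apply the first applicable step below, until the system is removed or declared terminal.

**Step 1: Moving the pairs into $G_T$.** Suppose that $u_i$ or $v_i$ lies outside $G_T$. Use Lemma 12(1) to write $u_i=agb$ and $v_i=a'hb'$, where $a,b,a',b'\in G_T$ and $g,h$ are $(T,T)$-trimmed. The $i$-th equation becomes
$$(a^{-1}za')\,h=g\,(bzb'^{-1}).$$
If $g\ne h$, reject. Otherwise put $z'=a^{-1}za'$ and $T'=T\cap\operatorname{supp}(g)^\perp$. By Lemma 12(2), the equation is equivalent to
$$z'\in G_{T'}\quad\text{and}\quad(ba)\,z'=z'\,(b'a').$$
Apply the substitution to the other pairs, replace the $i$-th pair by $(ba,b'a')$, and replace $T$ by $T'$. Either $T$ shrinks, or the number of pairs outside $G_T\times G_T$ drops by one.

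**Step 2: Trivial systems.** If all $u_i$ equal $1$, reject unless all $v_i$ equal $1$. In the latter case remove the system. This step disposes of the case $T=\emptyset$.

**Step 3: Splitting into components.** If $T$ is disconnected, then $G_T$ is the direct product of the groups $G_K$ for the components $K$ of $T$. Replace the system by one system for each $K$. The $K$-component of an element of $G_T$ is one of its prefixes.

**Step 4: A single base group.** If $|T|=1$, declare the system terminal.

**Step 5: Cyclic reduction.** Now $T$ is connected, $|T|\ge2$, and some $u_i\ne1$. By Lemma 13 and a substitution, we may assume that $u_i$ and $v_i$ are cyclically reduced. If their supports differ, reject; this is correct by Lemma 14.

Otherwise let $S$ be their common support. If $S=T$, declare the system terminal. If $S\ne T$, Lemma 14 allows us to replace $T$ by $T\cap(S\cup S^\perp)$. This is a proper subset of $T$, since $T$ is connected and $S\neq\emptyset$.

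**Number of steps.** A set $T$ is only ever replaced by a proper subset or by its components. So the nonempty sets that occur are pairwise nested or disjoint, and there are fewer than $2\sigma$ of them. For each system, Step 1 is applied at most $k$ times without changing $T$. Altogether there are $O(\sigma k)$ applications of the steps above.

Each application needs $O(k)$ steps of a calculation, or $O(k)$ per component in Step 3. Hence the whole process, including the evaluation of the input, is one calculation of polynomial length. It takes polynomial time by Proposition 9.

**Terminal systems.** There are at most $\sigma$ terminal systems, and we solve each of them separately. If $|T|=1$, then every $u_j$ and $v_j$ is trivial or a single letter, for which we have an SLP over the generators of the base group. One oracle query decides the system.

Otherwise some pair $(u_i,v_i)$ is $T$-full. Apply Lemma 15 to it, and reject if there is no solution. If there is one, it remains to decide whether some $m\in\mathbb Z$ satisfies
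$$r^{-m}u_jr^m=h_j\quad\text{for all }j,\qquad\text{where }h_j=yv_jy^{-1}. \tag{4}$$
If every $u_j$ commutes with $r$, it suffices to test $m=0$.

Otherwise choose $j$ such that $u_j$ does not commute with $r$. If $h_j$ commutes with $r$, reject. In the remaining case, (4) implies $f_{h_j}(x)=f_{u_j}(x+m)$ for all $x\in\mathbb Z$. So the only candidate is
$$m=\mu(u_j)-\mu(h_j),$$
which we compute by Lemma 16. We test (4) for this value by Theorem 10. ∎

**Corollary 18.** *Let $\mathcal C$ be a fixed finite set of hyperbolic groups. Then $\operatorname{UCSCP}(\operatorname{GP}(\mathcal C))$ is in $\mathsf P$. In particular, this holds for RAAGs and for right-angled Coxeter groups.*

*Proof.* The compressed simultaneous conjugacy problem of every hyperbolic group is in $\mathsf P$ [9]. For $\mathbb Z$ and $\mathbb Z/2\mathbb Z$ it amounts to testing equality. Apply Theorem 17. ∎

## 6 Consequences for automorphisms and the knapsack problem

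**Corollary 19.** *Let $\mathcal C$ be a fixed finite set of hyperbolic groups. Suppose we are given $G\in\operatorname{GP}(\mathcal C)$ and automorphisms $\varphi_1,\dots,\varphi_m$ of $G$, each specified by words for the images of the generators. One can decide in polynomial time whether $\varphi_1\circ\dots\circ\varphi_m$ is the identity, and whether it is inner.*

*Proof.* We use the construction from [23]. For every generator $a$ and every $j\in[0,m]$, take a variable $X_{j,a}$. Put $X_{0,a}\to a$. For $j\ge1$, the right-hand side of $X_{j,a}$ is the word $\varphi_j(a)$ with each letter $b$ replaced by $X_{j-1,b}$.

Then $X_{m,a}$ represents the image of $a$ under the composition. The first question is decided by Theorem 10 together with [9]. The second is decided by Corollary 18, applied to the pairs $(a,X_{m,a})$. ∎

The automorphism group of a RAAG is generated by graph symmetries, inversions, transvections and partial conjugations [14]. These automorphisms and their inverses send generators to words of length at most three. So Corollary 19 solves the word problems for the automorphism group and the outer automorphism group of a RAAG uniformly in the graph.

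The *knapsack problem* asks whether $u_1^{x_1}\cdots u_n^{x_n}=u$ has a solution in natural numbers. Its uniform version for RAAGs was shown to be $\mathsf{NP}$-complete in [20]. We extend this to compressed input.

**Corollary 20.** *Given a RAAG and SLPs for $u_1,\dots,u_n,u$, it is $\mathsf{NP}$-complete to decide whether $u_1^{x_1}\cdots u_n^{x_n}=u$ has a solution in natural numbers.*

*Proof.* By [21, Theorem 3.11], a solvable instance has a solution whose bit length is polynomial in $n$, the number of vertices, and the logarithm of the largest word length. This is polynomial in the size of the input. Guess such a solution, build an SLP for $u_1^{x_1}\cdots u_n^{x_n}u^{-1}$, and apply Corollary 11. Hardness holds already for $\mathbb Z$, where this is the classical knapsack problem with binary inputs. ∎

## 7 Open Problems

Our algorithms are sequential, and by Corollary 11 the uniform compressed word problem for RAAGs is not in $\mathsf{NC}$ unless $\mathsf{NC}=\mathsf P$. Our results do not improve the parallel bounds for power words in [20]. They also leave open the question raised there about the power word problem for linear groups.

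Every Coxeter group has a compressed word problem in $\mathsf P$ [18]. Is this true uniformly in the Coxeter matrix? Our proof uses the fact that two reduced words for the same element differ only by commutations, so it covers only the right-angled case.

The proof of Theorem 17 applies retractions to the stored elements only when they are projections onto direct factors. We do not know whether Proposition 9 remains true if arbitrary retractions $G\to G_S$ are allowed as steps of a calculation.

## References

1. Y. Antolín, A. Minasyan. Tits alternatives for graph products. *J. Reine Angew. Math.* 704 (2015).
2. D. A. Barkauskas. Centralizers in graph products of groups. *J. Algebra* 312 (2007).
3. M. R. Bridson, A. Haefliger. *Metric Spaces of Non-Positive Curvature*. Springer, 1999.
4. V. Diekert, M. Lohrey. Word equations over graph products. *Internat. J. Algebra Comput.* 18 (2008).
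5. V. Diekert, G. Rozenberg (eds.). *The Book of Traces*. World Scientific, 1995.
6. C. Duboc. On some equations in free partially commutative monoids. *Theoret. Comput. Sci.* 46 (1986).
7. E. R. Green. *Graph Products of Groups*. PhD thesis, University of Leeds, 1990.
8. N. Haubold, M. Lohrey, C. Mathissen. Compressed decision problems for graph products and applications to (outer) automorphism groups. *Internat. J. Algebra Comput.* 22 (2012).
9. D. Holt, M. Lohrey, S. Schleimer. Compressed decision problems in hyperbolic groups. arXiv:1808.06886.
10. R. Kannan, A. Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. *SIAM J. Comput.* 8 (1979).
11. M. Karpinski, W. Rytter, A. Shinohara. An efficient pattern-matching algorithm for strings with short descriptions. *Nordic J. Comput.* 4 (1997).
12. I. Kazachkov. The membership problem for right-angled Artin groups and mapping class groups. arXiv:2611.37215.
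13. J. Kausch. *The Parallel Complexity of Certain Algorithmic Problems in Group Theory*. PhD thesis, Universität Stuttgart, 2017.
14. M. R. Laurence. A generating set for the automorphism group of a graph group. *J. London Math. Soc.* 52 (1995).
15. Y. Lifshits. Processing compressed texts: a tractability border. *Proc. CPM 2007*.
16. H.-N. Liu, C. Wrathall, K. Zeger. Efficient solution of some problems in free partially commutative monoids. *Inform. and Comput.* 89 (1990).
17. M. Lohrey. Word problems and membership problems on compressed words. *SIAM J. Comput.* 35 (2006).
18. M. Lohrey. *The Compressed Word Problem for Groups*. Springer, 2014.
19. M. Lohrey, S. Schleimer. Efficient computation in groups via compression. *Proc. CSR 2007*.
20. M. Lohrey, F. Stober, A. Weiß. The power word problem in graph products. arXiv preprint, 2022, revised version.
21. M. Lohrey, G. Zetzsche. Knapsack in graph groups. *Theory Comput. Syst.* 62 (2018).
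22. W. Plandowski. Testing equivalence of morphisms on context-free languages. *Proc. ESA 1994*.
23. S. Schleimer. Polynomial-time word problems. *Comment. Math. Helv.* 83 (2008).
24. J.-P. Serre. *Trees*. Springer, 1980.
25. H. Servatius. Automorphisms of graph groups. *J. Algebra* 126 (1989).
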